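# Noise covariance estimation in multi-task regression: operator-norm bounds for arbitrary convex penalties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tan, Romon and Bellec bounded the Frobenius error of a debiased noise covariance estimator built from the multi-task elastic net. We prove an operator-norm bound for this estimator, with exponential tails and the optimal dependence on the effective rank. The bound has absolute constants. It holds for every convex penalty, arbitrary noise independent of the Gaussian design, and all dimensions, with no strong convexity or sparsity assumption. We also prove a bound that remains informative near interpolation, and matching minimax lower bounds.

## 1. Setting and previous results

Throughout, $\|\cdot\|$ is the operator or Euclidean norm and $\|\cdot\|_{\rm F}$ is the Frobenius norm. For linear maps on matrices, $\|\cdot\|_{\rm HS}$ is the Hilbert–Schmidt norm. The letters $C,c$ denote positive **absolute** constants.

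We observe $X=Z\Sigma^{1/2}\in\mathbb R^{n\times p}$ and $Y=XB^*+E\in\mathbb R^{n\times T}$, with $\Sigma\succ0$ known. Let

$$\hat B\in\arg\min_B\ \frac1{2n}\|Y-XB\|_{\rm F}^2+g(B),\qquad F=Y-X\hat B .$$

We make three assumptions.

- **(A1)** $Z$ has i.i.d. $N(0,1)$ entries and is independent of $E$.
- **(A2)** $g$ is a deterministic proper closed convex function, and the minimum is attained for all $(X,Y)$.
- **(A3)** Almost surely, the map $Y\mapsto F$ with $X$ fixed is differentiable at the observed $Y$.

The map $Y\mapsto F$ is single-valued and 1-Lipschitz, and it is the gradient of a convex function ($n$ times the optimal value). Its derivative $J$ is therefore a symmetric operator on $\mathbb R^{n\times T}$ with $0\preceq J\preceq{\rm Id}$.

Assumption (A3) is needed to define the estimator. It is automatic when $E$ has a density, and it can be dropped for the multi-task elastic net and Lasso (Remark 5).

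Define the $T\times T$ matrices $V$ and $\hat A$ by

$$u^\top Vv={\rm tr}\,[\,y\mapsto J(yv^\top)u\,]\quad(y\in\mathbb R^n),\qquad \hat A=nI-V .$$

Then $0\preceq V\preceq nI$, and $\hat A$ is the interaction matrix used in [TRB]. The estimator of [TRB] is

$$\hat S=V^{-1}\hat PV^{-1},\qquad \hat P=F^\top\big((n+p)I-ZZ^\top\big)F-\hat AF^\top F-F^\top F\hat A .$$

**The best previous result.** Theorem 3.5 of [TRB] assumes that:

- the rows of $E$ are i.i.d. $N(0,S)$, with $p\le\gamma n$ and $T=o(n)$;
- $g(B)=\lambda\|B\|_{2,1}+\frac\tau2\|B\|_{\rm F}^2$;
- either $\tau>0$, or with high probability $\hat B$ has at most $(1-\alpha)n/2$ nonzero rows.

With $H=\Sigma^{1/2}(\hat B-B^*)$, it gives

$$\|\hat S-S\|_{\rm F}=O_P(n^{-1/2})\,{\rm tr}(S+H^\top H),\tag{1}$$

with constants depending on $\gamma$, $\tau/\|\Sigma\|$ and $\alpha$. The only operator-norm bound there comes from $\|\cdot\|\le\|\cdot\|_{\rm F}$. For $S=I$, that bound requires $T=o(\sqrt n)$ for consistency. I know of no later improvement of (1).

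For $T=1$, the estimator goes back to [BEM] and [D]. Bellec [B] obtains the rate $n^{-1/2}$ for strongly convex $g$, for $p/n\le\gamma<1$, or for the Lasso under sparsity. He notes that other penalties without strong convexity would need a case-by-case analysis. Celentano and Montanari [CM] treat $T=2$ with separately fitted tasks.

## 2. New results

Put

$$S_n=\frac{E^\top E}n,\qquad \Gamma=\frac{E^\top E+F^\top F}n,\qquad \nu=\lambda_{\min}(V),\qquad\kappa=\frac n\nu,\qquad \mathcal E=\frac{\hat P-VS_nV}{n^2}.$$

When $\nu>0$, we have $\mathcal E=(I-\hat A/n)(\hat S-S_n)(I-\hat A/n)$. So in either norm, $\hat S-S_n$ is at most $\kappa^2$ times as large as $\mathcal E$. The factor $\kappa$ is observable.

**Theorem 1.** *Assume (A1)–(A3), and let $n,p,T$ be arbitrary.*

*(a) For every $x\ge1$, with probability at least $1-5e^{-x}$,*

$$\|\mathcal E\|\le C\,\frac{\sqrt{n+p+T+x}}{n}\,\sqrt{\|\Gamma\|\big({\rm tr}\,\Gamma+x\|\Gamma\|\big)} .$$

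*(b) With the convention $0/0=0$,*

$$\mathbb E\,\frac{\|\mathcal E\|_{\rm F}^2}{({\rm tr}\,\Gamma)^2}\le C\,\frac{n+p}{n^2}.$$

To compare with (1), note that $F=E-ZH$ gives $\Gamma\preceq3S_n+2n^{-1}\|Z\|^2H^\top H$. Under the hypotheses of (1), $\kappa=O_P(1)$ by [TRB, Lemmas C.1–C.2]. Hence (b) recovers (1), without the condition $T=o(n)$. Part (a), together with the sample covariance bound (15) below, gives

$$\|\hat S-S\|=O_P(n^{-1/2})\sqrt{\|S+H^\top H\|\;{\rm tr}(S+H^\top H)} .$$

This gains the square root of the effective rank, which can be as large as $\sqrt T$. When $\|S+H^\top H\|$ is bounded, operator-norm consistency now holds for $T=o(n)$. The exponential tail also allows a data-driven choice among $M$ fixed penalties, on replacing $x$ by $x+\log M$.

The factor $\kappa^2$ is large when the fit nearly interpolates. The next bound avoids it by using the generalized cross-validation matrix $\hat G=nV^{-1}F^\top FV^{-1}$ as its scale.

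**Theorem 2.** *Assume (A1)–(A3), and let $x\ge1$. With probability at least $1-2e^{-x}$, either $\nu=0$ or*

$$\|\hat S-S_n\|\le C\big(\|S_n\|+\|\hat G\|\big)\left(\frac{\sqrt{pd}}n+\sqrt{\frac d\nu}+\frac d\nu\right),\qquad d=T\log(2\kappa)+x .$$

For $T=1$, $\nu$ is the number of residual degrees of freedom. For any convex penalty, the error is then $o_P(S_n+\hat G)$ as soon as $\nu/\log n\to\infty$ and $p\log n=o(n^2)$.

For the minimax result, fix an integer $1\le r\le\min(n,T)$. Let $\mathcal P_r$ be the class of models with i.i.d. $N(0,S)$ noise rows for which $\Sigma_Y=S+B^{*\top}\Sigma B^*$ satisfies $\|\Sigma_Y\|\le1$ and ${\rm tr}\,\Sigma_Y\le r$. Put

$$\psi=\sqrt{(n+p)r}\,/\,n .$$

**Theorem 3.** *(a) Assume (A1)–(A3) and $T\le n+p$. Suppose that $g$ is $\tau$-strongly convex and that $g(BO)=g(B)$ for all orthogonal $O$, as for the multi-task elastic net. Put $\kappa_0=1+{\rm tr}\,\Sigma/(n\tau)$. For every model in $\mathcal P_r$ and $1\le x\le n$, with probability at least $1-Ce^{-x}$,*

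$$\|\hat S-S\|\le C\kappa_0^2\,\frac{\sqrt{(n+p)(r+x)}}n .$$

*Also, $\|\hat S-S\|_{\rm F}\le C\kappa_0^2\sqrt r\,\psi$ with probability at least $0.9$.*

*(b) For every estimator $\tilde S$, there is a model in $\mathcal P_r$ under which, with probability at least $1/2$,*

$$\|\tilde S-S\|\ge c\min(1,\psi)\qquad\text{and}\qquad\|\tilde S-S\|_{\rm F}\ge c\sqrt r\min(1,\psi).$$

Thus, in the setting of (a) with $\tau\ge{\rm tr}\,\Sigma/n$ and $\psi\le1$, the estimator $\hat S$ is minimax rate-optimal in both norms. This includes $p\gg n$. As in [TRB], all results require a Gaussian design with known covariance.

**Method and credit.** The proofs in [TRB, B] differentiate $F$ in every entry of the design, which requires curvature of the objective. We perturb the design only by left multiplication. Such a perturbation is equivalent to a perturbation of the response, in which $F$ is always 1-Lipschitz. We then replace Stein's identity by a nonlinear change of variables, which gives an exponential inequality.

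Several ideas come from earlier work:

- The split into two approximate identities is from [TRB, B]. Rotational invariance is used for non-Gaussian noise in [B, §9].
- The change of variables is inspired by Ramer's formula [R, UZ]. Its infinitesimal form here is an identity of Stein–Haff type.
- The Gaussian averaging in Section 5 follows [CG, Z].
- For $T=1$, lower bounds of order $\sqrt p/n$ appear in [VG].

## 3. Left perturbations of the design

In Sections 3–6 we condition on $E$ and treat it as deterministic.

Put $h(H)=ng(B^*+\Sigma^{-1/2}H)$. Let $\Phi_Z(E)$ be the residual of the problem $\min_H\frac12\|E-ZH\|_{\rm F}^2+h(H)$. By the optimality conditions,

$$F=\Phi_Z(E)\iff F=E-ZH\ \text{ and }\ Z^\top F\in\partial h(H)\ \text{ for some }H.\tag{2}$$

Let $\|\cdot\|_\bullet$ be either the operator norm or the Frobenius norm, and put $D=\|E\|_\bullet+\|F\|_\bullet$.

**Lemma 4.** *Let $\Delta\in\mathbb R^{n\times n}$ with $\|\Delta\|\le1/2$. Let primes denote quantities computed with the design $(I+\Delta)Z$ and the same $E$. Then*

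$$|D'-D|\le\|F'-F\|_{\rm F}\le4D'\|\Delta\|_{\rm F}.\tag{3}$$

*If $\Phi_Z$ has derivative $J$ at $E$, then*

$$F'-F=-\Delta^\top F+J\big(\Delta^\top F-\Delta(E-F)\big)+o(\|\Delta\|).\tag{4}$$

*Proof.* Let $M=I+\Delta$. By (2), $ZH'=M^{-1}(E-F')$ and $Z^\top M^\top F'\in\partial h(H')$. Applying (2) with design $Z$ and response $M^\top F'+ZH'$ gives

$$F'+\Delta^\top F'=\Phi_Z\big(E+\Delta^\top F'-M^{-1}\Delta(E-F')\big).$$

Since $\Phi_Z$ is 1-Lipschitz,

$$\|F'-F\|_{\rm F}\le2\|\Delta^\top F'\|_{\rm F}+2\|\Delta(E-F')\|_{\rm F}\le4D'\|\Delta\|_{\rm F}.$$

This proves (3). In particular, $D'\le2D$ when $\|\Delta\|_{\rm F}\le1/8$, so $F'-F=O(\|\Delta\|)$. Expanding the displayed identity to first order gives (4). ∎

**Remark 5.** For $g=\lambda\|\cdot\|_{2,1}+\frac\tau2\|\cdot\|_{\rm F}^2$ with $\tau\ge0$, assumption (A3) is unnecessary. Take the minimizer $\hat B$ of least Frobenius norm. For fixed $E$ it is semialgebraic in $X$. Outside a null set it is therefore smooth, with a locally constant set $\mathcal I$ of nonzero rows.

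Let $\mathsf M$ be $n$ times the Hessian of the objective in these rows, and let $N=X_{\mathcal I}\mathsf M^\dagger X_{\mathcal I}^\top$. This is the operator that defines $\hat A$ in [TRB]. Differentiating the stationarity equations along $\dot X=\Delta X$ gives

$$\mathsf M\dot B=X_{\mathcal I}^\top\big(\Delta^\top F-\Delta(E-F)\big),\qquad \dot F=-\Delta(E-F)-X_{\mathcal I}\dot B .$$

Since $X_{\mathcal I}$ annihilates $\ker\mathsf M$, formula (4) holds with $J={\rm Id}-N$. The only other properties of $J$ used below are $0\preceq J\preceq{\rm Id}$ and, when $\tau>0$, inequality (14). Both follow from $\mathsf M\succeq X_{\mathcal I}^\top X_{\mathcal I}+n\tau\,{\rm Id}$. So singular $S$, which [TRB] allows, is covered.

**Normalization.** If $D=0$, then (2) shows that $D=0$ for every design $MZ$ with $M$ invertible. On this event the conclusions of Theorems 1 and 2 are trivial, and we set all normalized quantities to zero. Otherwise, put

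$$\bar E=E/D,\qquad\bar F=F/D,\qquad \bar\Gamma=n\Gamma/D^2,\qquad s={\rm tr}\,\bar\Gamma .$$

The matrices $\bar E$, $\bar F$, $\bar E-\bar F$ and $\bar\Gamma$ have operator norm at most 1. By (3),

$$\|\bar E'-\bar E\|\le8\|\Delta\|_{\rm F},\qquad \|\bar F'-\bar F\|\le8\|\Delta\|_{\rm F}.\tag{5}$$

Define linear maps $\mathcal M,\mathcal F$ and a $T\times T$ matrix $W\succeq0$ by

$$\mathcal M(\Delta)=\Delta^\top\bar F-\Delta(\bar E-\bar F),\qquad \mathcal F(\Delta)=-\Delta^\top\bar F+J\mathcal M(\Delta),$$

$$v^\top Wv=\|\Pi_vJ\mathcal M\|_{\rm HS}^2,\qquad\text{where }\Pi_v(A)=Av .$$

We have $\|\mathcal M\|\le2$ and $\|\mathcal M\|_{\rm HS}\le\sqrt n\,(2\|\bar F\|_{\rm F}+\|\bar E\|_{\rm F})\le\sqrt{5ns}$. Since $J^2\preceq J$, we also have $\|\Pi_vJ\|_{\rm HS}^2\le v^\top Vv$. Hence

$$W\preceq4V,\qquad{\rm tr}\,W=\|J\mathcal M\|_{\rm HS}^2\le5ns,\qquad\|\Pi_v\mathcal F\|_{\rm HS}^2\le2n\|\bar Fv\|^2+2v^\top Wv .\tag{6}$$

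**A representation of the design.** Let $p'=\max(n,p)$. Append $p'-p$ independent standard Gaussian columns to $Z$ to form $\tilde Z$. We may realize $\tilde Z=LQ$, where $L$ and $Q$ are independent, $Q$ is uniform among $n\times p'$ matrices with orthonormal rows, and $L\in\mathbb R^{n\times n}$ has density

$$q(L)\propto|\det L|^{p'-n}\exp(-\|L\|_{\rm F}^2/2).$$

Indeed, the Wishart law with $p'$ degrees of freedom has density proportional to $\det^{(p'-n)/2}$ relative to the one with $n$ degrees of freedom. So $LL^\top$ and $\tilde Z\tilde Z^\top$ have the same law. Both $LQ$ and $\tilde Z$ are right-orthogonally invariant, so they too have the same law.

Given $Q$, either $D=0$ for all invertible $L$, or $D>0$ for all of them. By (3), $F$ and $D$ are locally Lipschitz in $L$. By Rademacher's theorem, the map $\Delta\mapsto\log D'$ almost surely has a derivative $\ell$ at $0$. It depends only on $Z$, and (3) gives $|\ell(\Delta)|\le4\|\Delta\|_{\rm F}$.

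## 4. An exponential inequality

Define

$$R_1=nE^\top F-E^\top EV,\qquad R_2=\hat P-VE^\top F .$$

Then

$$n^2\mathcal E=R_2+(V/n)R_1 .\tag{7}$$

For $u,v\in\mathbb R^T$ and $k\in\{1,2\}$, let $b=\bar Fv$ and

$$k=1:\quad a=\bar Eu,\quad K=ba^\top-ab^\top;\qquad\qquad k=2:\quad a=\bar Fu,\quad K=ab^\top .$$

By (4), the derivative $\mathcal K$ of $\Delta\mapsto K'$ at $0$ is

$$\mathcal K(\Delta)=-2\ell(\Delta)K+\begin{cases}\mathcal F(\Delta)v\,a^\top-a\,(\mathcal F(\Delta)v)^\top,&k=1,\\ \mathcal F(\Delta)u\,b^\top+a\,(\mathcal F(\Delta)v)^\top,&k=2.\end{cases}\tag{8}$$

Both $K$ and $\mathcal K$ are bilinear in $(u,v)$. We can therefore define random $T\times T$ matrices $\Lambda_k$ by

$$u^\top\Lambda_kv=p\,{\rm tr}\,K-{\rm tr}(KZZ^\top)+{\rm tr}\,\mathcal K .$$

The next lemma shows that $\Lambda_k$ is close to $R_k/D^2$.

**Lemma 6.** *The matrices $\Xi_k=\Lambda_k-R_k/D^2$ satisfy*

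$$\|\Xi_k\|\le C(1+\sqrt{ns}),\qquad\|\Xi_k\|_{\rm F}\le C\sqrt n\,s,\tag{9}$$

$$|u^\top\Xi_kv|\le C\|a\|\|b\|+\|a\|\sqrt{T\,v^\top Vv}+\mathbf 1_{k=2}\,\|b\|\sqrt{T\,u^\top Vu}.\tag{10}$$

*Proof.* For $z\in\mathbb R^n$, $A\in\mathbb R^{n\times T}$ and $w\in\mathbb R^T$, put

$$\xi(z,A,w)={\rm tr}\,[\,y\mapsto J(zy^\top A)w\,].$$

By cyclicity of the trace, the next two traces can be computed as traces in $y$, after substituting $\Delta=yz^\top$ and $\Delta=zy^\top$ respectively:

$$\begin{aligned}{\rm tr}[\Delta\mapsto\mathcal F(\Delta)wz^\top]&=-z^\top\bar Fw+\xi(z,\bar F,w)-w^\top V(\bar E-\bar F)^\top z,\\ {\rm tr}[\Delta\mapsto z(\mathcal F(\Delta)w)^\top]&=-nz^\top\bar Fw+w^\top V\bar F^\top z-\xi(z,\bar E-\bar F,w).\end{aligned}$$

For $k=1$, the matrix $K$ is antisymmetric, so ${\rm tr}\,K={\rm tr}(KZZ^\top)=0$. For $k=2$, note that

$$R_2=F^\top\big((p-n)I-ZZ^\top\big)F+F^\top FV-V(E-F)^\top F .$$

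Substituting the two traces into (8) gives

$$\begin{aligned}u^\top\Xi_1v&=-a^\top b-2\ell(K)+\xi(a,\bar E,v),\\ u^\top\Xi_2v&=-a^\top b-2\ell(K)+\xi(b,\bar F,u)-\xi(a,\bar E-\bar F,v).\end{aligned}$$

In each line, the first two terms total at most $17\|a\|\|b\|$ in absolute value. Next,

$$|\xi(z,A,w)|\le\sum_{i=1}^n\|z\|\,\|A^\top e_i\|\,\|w\|\le\sqrt n\,\|z\|\,\|A\|_{\rm F}\,\|w\| .$$

Each matrix $A$ that occurs has $\|A\|_{\rm F}\le\sqrt{2s}$, which gives the first bound in (9).

Since $\xi$ is linear in $w$, the same estimate gives $\sum_t\xi(z,A,e_t)^2\le n\|z\|^2\|A\|_{\rm F}^2$. Summing over the columns $z$ of $\bar E$ or $\bar F$ gives the second bound in (9).

Finally, the map defining $\xi$ has rank at most $T$ and Hilbert–Schmidt norm at most $\|\Pi_wJ\|_{\rm HS}\|z\|\|A\|$. Thus $|\xi(z,A,w)|\le\|z\|\|A\|\sqrt{T\,w^\top Vw}$, which proves (10). ∎

Set $c_0=1/100$ and define

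$$\Omega_k(u,v)=\{\|a\|\|v\|\le c_0,\ \|u\|\|b\|\le c_0\},$$

$$\sigma_k^2(u,v)=(n+p+\|Z\|^2)\|a\|^2\|b\|^2+\|a\|^2\,v^\top Wv+\mathbf 1_{k=2}\,\|b\|^2\,u^\top Wu .$$

**Proposition 7.** *There is an absolute constant $C_0$ such that, for all deterministic $u,v$ and $k\in\{1,2\}$,*

$$\mathbb E\Big[\mathbf 1_{\Omega_k(u,v)}\exp\big(u^\top\Lambda_kv-C_0\sigma_k^2(u,v)\big)\Big]\le1 .$$

*Proof.* Condition on $Q$, and view $\Omega=\Omega_k(u,v)$ as a set of invertible matrices $L$. Consider the locally Lipschitz map

$$\Psi(L)=(I+K(L))\,L .$$

*Step 1: injectivity on $\Omega$.* On $\Omega$ we have $\|K\|_{\rm F}\le2\|a\|\|b\|\le2c_0$. For $L'=(I+\Delta)L$ with $\|\Delta\|\le1/2$, inequality (5) gives

$$\|K'-K\|_{\rm F}\le16\|\Delta\|_{\rm F}\big(\|u\|\|b'\|+\|a\|\|v\|\big).\tag{11}$$

Suppose that $L,L'\in\Omega$ and $\Psi(L)=\Psi(L')$. Then $L'=(I+\Delta)L$ with $\Delta=(I+K')^{-1}(K-K')$. Hence $\|\Delta\|_{\rm F}\le2\|K-K'\|_{\rm F}\le8c_0$. So (11) applies and yields $\|\Delta\|_{\rm F}\le64c_0\|\Delta\|_{\rm F}$. This forces $\Delta=0$.

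*Step 2: the Jacobian.* The derivative of $\Psi$ sends $\Delta L$ to $(\Delta+\mathcal A(\Delta))L$, where $\mathcal A(\Delta)=K\Delta+\mathcal K(\Delta)$. Its determinant is therefore $\det({\rm Id}+\mathcal A)$.

On $\Omega$, letting $\Delta\to0$ in (11) gives $\|\mathcal K\|\le32c_0$, so $\|\mathcal A\|\le34c_0<1/2$. Moreover,

$${\rm tr}\,\mathcal A=n\,{\rm tr}\,K+{\rm tr}\,\mathcal K,\qquad\|\mathcal A\|_{\rm HS}^2\le2n\|K\|_{\rm F}^2+2\|\mathcal K\|_{\rm HS}^2 .$$

Any real matrix $A$ with $\|A\|\le1/2$ satisfies

$$\log\det(I+A)\ge{\rm tr}\,A-\|A\|_{\rm F}^2.\tag{12}$$

This follows from the power series, because $|{\rm tr}\,A^j|\le2^{2-j}\|A\|_{\rm F}^2$ for $j\ge2$.

*Step 3: change of variables.* By Step 1 and the area formula,

$$\int_\Omega q(\Psi(L))\det({\rm Id}+\mathcal A)\,dL=\int_{\Psi(\Omega)}q\le1 .$$

Since $LL^\top=\tilde Z\tilde Z^\top$,

$$\frac{q(\Psi(L))}{q(L)}=\det(I+K)^{p'-n}\exp\Big(-{\rm tr}(K\tilde Z\tilde Z^\top)-\tfrac12\|K\tilde Z\|_{\rm F}^2\Big).$$

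Apply (12) to $K$ and to $\mathcal A$, and average over $Q$. This gives $\mathbb E[\mathbf 1_\Omega e^\zeta]\le1$, where

$$\zeta=p'\,{\rm tr}\,K-{\rm tr}(K\tilde Z\tilde Z^\top)+{\rm tr}\,\mathcal K-(p'+n)\|K\|_{\rm F}^2-\tfrac12\|K\tilde Z\|_{\rm F}^2-2\|\mathcal K\|_{\rm HS}^2 .$$

The objects $K$, $\mathcal K$ and $\Omega$ depend only on $Z$, and $\mathbb E[\tilde Z\tilde Z^\top\mid Z]=ZZ^\top+(p'-p)I$. Therefore

$$\mathbb E[\zeta\mid Z]\ge u^\top\Lambda_kv-C(n+p+\|Z\|^2)\|K\|_{\rm F}^2-2\|\mathcal K\|_{\rm HS}^2 .$$

By (6) and (8), the right side is at least $u^\top\Lambda_kv-C_0\sigma_k^2(u,v)$. Conditional Jensen's inequality completes the proof. ∎

## 5. Proof of Theorem 1

### Part (b)

Use the Frobenius norm in $D$. Then $s\le1$ and $D^2\le2n\,{\rm tr}\,\Gamma$.

Fix $k,t,t'$, and write $\chi=e_t^\top\Lambda_ke_{t'}$ and $\sigma^2=\sigma_k^2(e_t,e_{t'})$. For $0<\theta\le c_0$, the events $\Omega_k(\pm\theta e_t,e_{t'})$ are certain. Averaging Proposition 7 over the two signs gives

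$$\mathbb E\big[\cosh(\theta\chi)\,e^{-C_0\theta^2\sigma^2}\big]\le1 .$$

Using $\cosh y\ge1+y^2/2$ and $1-e^{-y}\le y$, we obtain $\mathbb E[\chi^2e^{-C_0\theta^2\sigma^2}]\le2C_0\,\mathbb E\sigma^2$.

Let $\theta\downarrow0$ and sum over $t,t'$. By monotone convergence, (6), and $\mathbb E\|Z\|^2\le C(n+p)$,

$$\mathbb E\|\Lambda_k\|_{\rm F}^2\le2C_0\,\mathbb E\big[(n+p+\|Z\|^2)s^2+2s\,{\rm tr}\,W\big]\le C(n+p).$$

Now (9) gives $\mathbb E[\|R_k\|_{\rm F}^2/D^4]\le C(n+p)$. Part (b) follows from (7) and $\|V\|\le n$.

### Part (a)

Use the operator norm in $D$. Then $D^2\le4n\|\Gamma\|$ and $s\le T$. For each integer $\beta\ge x$, put

$$\pi_\beta=N(0,I_T/\beta),\qquad m_\beta=n+p+T+\beta,\qquad\theta_\beta=\frac{c_0}{12}\sqrt{\beta/m_\beta},$$

$$I_{k,\beta}=\iint\mathbf 1_{\Omega_k(\theta_\beta u,v)}\exp\big(\theta_\beta u^\top\Lambda_kv-C_0\theta_\beta^2\sigma_k^2(u,v)\big)\,d\pi_\beta(u)\,d\pi_\beta(v).$$

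By Proposition 7 and Fubini's theorem, $\mathbb EI_{k,\beta}\le1$. Markov's inequality and a union bound show that, outside an event of probability $4e^{-x}$, we have $I_{k,\beta}\le e^\beta$ for both $k$ and all integers $\beta\ge x$. Outside a further event of probability $e^{-x}$, we have $\|Z\|\le\sqrt n+\sqrt p+\sqrt{2x}$.

Fix an outcome where all these bounds hold. Choose $\beta=\lceil s+x\rceil$, write $\theta=\theta_\beta$, and define

$$\mathcal C=\{w:\ \|w\|^2\le6T/\beta,\ \ w^\top\bar\Gamma w\le6,\ \ w^\top Ww\le30n\}.$$

This set is symmetric. By (6) and Markov's inequality, each of its three conditions fails with $\pi_\beta$-probability at most $1/6$. Hence $\pi_\beta(\mathcal C)\ge1/2$.

Take unit vectors $u_0,v_0$ with $u_0^\top\Lambda_kv_0=\|\Lambda_k\|$. For $u=u_0+w$ and $v=v_0+w'$ with $w,w'\in\mathcal C$,

$$\|a\|,\|b\|\le4,\qquad\|u\|,\|v\|\le3\sqrt{m_\beta/\beta},\qquad u^\top Wu,\ v^\top Wv\le68n .$$

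Therefore $\Omega_k(\theta u,v)$ holds and $\theta^2\sigma_k^2(u,v)\le C\beta$.

The density of $\pi_\beta$ at $u_0+w$ equals its density at $w$ times $e^{-\beta u_0^\top w-\beta/2}$. Restricting the integral to the points above gives

$$I_{k,\beta}\ge\tfrac14e^{-C\beta}\ \mathbb E_{w,w'}\exp\big(\theta(u_0+w)^\top\Lambda_k(v_0+w')-\beta u_0^\top w-\beta v_0^\top w'\big).$$

Here $w,w'$ are independent with law $\pi_\beta(\cdot\mid\mathcal C)$. They are centered, so Jensen's inequality gives $I_{k,\beta}\ge\frac14\exp(\theta\|\Lambda_k\|-C\beta)$.

Since $I_{k,\beta}\le e^\beta$, we conclude that $\|\Lambda_k\|\le C\sqrt{\beta m_\beta}$. With (9) and $s\le T$, this yields

$$\|R_k\|\le CD^2\sqrt{(s+x)(n+p+T+x)} .$$

Finally, $D^4(s+x)\le16n^2\|\Gamma\|({\rm tr}\,\Gamma+x\|\Gamma\|)$, and (7) gives (a). ∎

## 6. Proof of Theorem 2

Use the operator norm in $D$, and put $m=n+p+x$.

**A good event.** For integers $1\le i\le j$ and $k\in\{1,2\}$, define the deterministic quantities

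$$d_j=8jT+x,\qquad\bar\nu=2^{1-j}n,\qquad\bar\eta_1=1,\qquad\bar\eta_2=2^{1-i},\qquad\theta_{ijk}=\frac{c_0}{2\bar\eta_k}\sqrt{\frac{d_j}{m\bar\eta_2^2+\bar\nu+d_j}} .$$

Let $\mathcal N_j$ be a $2^{-j-2}$-net of the unit ball of $\mathbb R^T$, contained in that ball, with $|\mathcal N_j|\le(1+2^{j+3})^T\le e^{3jT}$.

For $u,v\in\mathcal N_j$ and $\theta=\theta_{ijk}$, Proposition 7 shows that the implication

$$\Omega_k(\theta u,v)\ \Longrightarrow\ \theta\,u^\top\Lambda_kv\le C_0\theta^2\sigma_k^2(u,v)+d_j\tag{13}$$

fails with probability at most $e^{-d_j}$. Over all $i,j,k,u,v$, the total failure probability is at most $\sum_j2j\,e^{6jT-d_j}\le e^{-x}$.

So with probability at least $1-2e^{-x}$, all these implications hold and $\|Z\|^2\le Cm$. Fix such an outcome with $\nu>0$ and $D>0$.

**Choice of scales.** Put

$$U=\nu V^{-1},\qquad\rho=\|S_n\|^{1/2}+\|\hat G\|^{1/2},\qquad\eta=\frac{\sqrt n\,\rho}{\kappa D}.$$

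Then $\|U\|\le1$ and $\|U^{-1}\|\le\kappa$. Also, $\sqrt n\rho=\|E\|+n\|FV^{-1}\|$ lies in $[D,\kappa D]$. It follows that

$$1/\kappa\le\eta\le1,\qquad\|\bar FU\|\le\eta .$$

Choose $j$ with $2^{j-1}\le\kappa<2^j$ and $i$ with $2^{-i}<\eta\le2^{1-i}$. Then $1\le i\le j$, $\nu\le\bar\nu<2\nu$ and $d_j\le Cd$. Set $(U_1,\eta_1)=(I,1)$ and $(U_2,\eta_2)=(U,\eta)$.

**Weighted bounds.** Let $u_0,v_0$ be unit vectors with $u_0^\top U_k\Lambda_kUv_0=\|U_k\Lambda_kU\|$. Choose $u,v\in\mathcal N_j$ nearest to $U_ku_0$ and $Uv_0$. Then $U_k^{-1}u$ and $U^{-1}v$ are within $1/4$ of $u_0$ and $v_0$. Consequently,

$$u^\top\Lambda_kv\ge\tfrac7{16}\|U_k\Lambda_kU\|,\qquad\|a\|\le\tfrac54\eta_k,\qquad\|b\|\le\tfrac54\eta .$$

In particular, $\Omega_k(\theta_{ijk}u,v)$ holds.

Since $UVU=\nu U$, we have $v^\top Vv\le2\nu$, and likewise $u^\top Vu\le2\nu$ when $k=2$. By (6), $\sigma_k^2(u,v)\le C\eta_k^2(m\eta^2+\nu)$. So (13) gives $\|U_k\Lambda_kU\|\le Cd_j/\theta_{ijk}$.

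By (10), $\|U_k\Xi_kU\|\le C\eta_k(\eta+\sqrt{T\nu})$. Combining the two bounds,

$$\|U_kR_kU\|\le CD^2\eta_k\big(\eta\sqrt{md}+\sqrt{\nu d}+d\big).$$

**Conclusion.** By (7),

$$\hat S-S_n=\nu^{-2}\,UR_2U+(n\nu)^{-1}R_1U .$$

Use $1/n\le\eta/\nu$, then $D\eta/\nu=\rho/\sqrt n$ and $D\le\sqrt n\rho$. This gives

$$\|\hat S-S_n\|\le C\frac{D^2\eta}{\nu^2}\big(\eta\sqrt{md}+\sqrt{\nu d}+d\big)\le C\rho^2\left(\frac{\sqrt{md}}n+\sqrt{\frac d\nu}+\frac d\nu\right).$$

Since $\nu\le n$ and $x\le d$, we have $\sqrt{md}/n\le\sqrt{pd}/n+\sqrt{d/\nu}+d/\nu$. The theorem follows. ∎

## 7. Proof of Theorem 3

### Upper bound

**Bounding $\Gamma$.** By invariance of $g$, the response $YO$ has residual $FO$. For a unit vector $u$, take $O=I-2uu^\top$. Then

$$2\|Fu\|=\|F-FO\|_{\rm F}\le\|Y-YO\|_{\rm F}=2\|Yu\| .$$

Thus $n\Gamma\preceq E^\top E+Y^\top Y$.

**Bounding $\kappa$.** Let $\mathcal G=I+XX^\top/(n\tau)$, acting on matrices by left multiplication. For increments at fixed $X$, strong convexity gives $\langle X^\top\delta F,\delta B\rangle\ge n\tau\|\delta B\|_{\rm F}^2$. Hence $\|\delta B\|_{\rm F}\le\|X^\top\delta F\|_{\rm F}/(n\tau)$. Since $\delta Y=\delta F+X\delta B$,

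$$\|\delta Y\|_{\rm F}\le\|\mathcal G\|\,\|\delta F\|_{\rm F},\qquad\langle\delta F,\delta Y\rangle\le\langle\delta F,\mathcal G\,\delta F\rangle .$$

So $J$ is invertible and $J\preceq J\mathcal GJ$. Equivalently,

$$J\succeq\mathcal G^{-1}.\tag{14}$$

Taking traces over $\mathbb R^n$ gives $\nu\ge{\rm tr}\,\mathcal G^{-1}\ge n^2/{\rm tr}\,\mathcal G$. Therefore $\kappa\le1+\|X\|_{\rm F}^2/(n^2\tau)$.

**Gaussian estimates.** Let $A$ have $n$ i.i.d. $N(0,\Theta)$ rows, and let $x\ge1$. Gaussian concentration gives $\|A\|_{\rm F}\le\sqrt{n\,{\rm tr}\,\Theta}+\sqrt{2x\|\Theta\|}$ with probability at least $1-e^{-x}$. By [KL, Corollary 2], with the same probability,

$$\Big\|\frac{A^\top A}n-\Theta\Big\|\le C\left(\sqrt{\frac{\|\Theta\|({\rm tr}\,\Theta+x\|\Theta\|)}n}+\frac{{\rm tr}\,\Theta+x\|\Theta\|}n\right).\tag{15}$$

Apply these bounds to $X$, $Y$ and $E$, using $r,x\le n$. With probability at least $1-Ce^{-x}$,

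$$\kappa\le C\kappa_0,\qquad\|\Gamma\|\le C,\qquad{\rm tr}\,\Gamma\le Cr,\qquad\|S_n-S\|\le C\sqrt{(r+x)/n}.$$

Theorem 1(a) now gives the operator-norm bound.

For the Frobenius bound, note that $\mathbb E\kappa\le\kappa_0$, $\mathbb E\,{\rm tr}\,\Gamma\le2r$ and $\mathbb E\|S_n-S\|_{\rm F}^2\le2r^2/n$. Theorem 1(b) and Markov's inequality finish the proof of (a).

### Lower bound

We may take $\Sigma=I$ and set all tasks after the first $r$ to zero.

**A packing.** There are symmetric $r\times r$ matrices $\Delta_1,\dots,\Delta_M$ and an absolute constant $\epsilon>0$ such that

$$\|\Delta_i\|\le1,\qquad\|\Delta_i-\Delta_j\|_{\rm F}\ge\epsilon\sqrt r\quad(i\ne j),\qquad\log M\ge4r^2 .$$

To see this, let $A$ be standard Gaussian in the space of symmetric matrices, which has dimension $m=r(r+1)/2$. Since $\mathbb E\|A\|\le2\sqrt r$, the matrix $A/(4\sqrt r)$ lies in the operator-norm unit ball with probability at least $1/2$.

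By a volume bound, it lies in any given Frobenius ball of radius $\epsilon\sqrt r$ with probability at most $(32e\epsilon^2)^{m/2}$. A maximal separated subset of the unit ball therefore has at least $\frac12(32e\epsilon^2)^{-m/2}$ elements. This exceeds $e^{4r^2}$ when $\epsilon$ is a small enough absolute constant.

**The hypotheses.** Let $\delta=\frac12\min(1,\psi)$, $\Delta_0=0$ and $S_i=I+\delta\Delta_i$.

- If $p\le n$, take $B^*=0$ and put $\Upsilon=0$.
- If $p>n$, draw $B^*=p^{-1/2}G(I-\delta\Delta_i)^{1/2}$, where $G$ is an independent $p\times r$ standard Gaussian matrix. Put $\Upsilon=ZZ^\top/p$.

Let $P_i$ be the resulting law of $(Z,Y)$. Under $P_i$ and given $Z$, the vector ${\rm vec}(Y)$ is centered Gaussian with covariance

$$I_r\otimes(I+\Upsilon)+\delta\Delta_i\otimes(I-\Upsilon).$$

The matrix $A_i=\delta\Delta_i\otimes(I-\Upsilon)(I+\Upsilon)^{-1}$ has norm at most $1/2$. By (12),

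$${\rm KL}(P_i\|P_0)=\tfrac12\,\mathbb E\big[{\rm tr}\,A_i-\log\det(I+A_i)\big]\le\tfrac12\delta^2r\,\mathbb E\|I-\Upsilon\|_{\rm F}^2 .$$

The last expectation equals $n$ if $p\le n$, and $n(n+1)/p$ otherwise. In both cases it is at most $4n^2/(n+p)$. Hence ${\rm KL}(P_i\|P_0)\le r^2/2$.

**Conclusion.** By Fano's inequality, every test among $P_1,\dots,P_M$ has average error probability at least

$$1-\frac{r^2/2+\log2}{4r^2}>0.7 .$$

Apply this to the test that selects the $S_i$ nearest to the leading $r\times r$ block of $\tilde S$. With average probability at least $0.7$, that block is at Frobenius distance at least $\epsilon\delta\sqrt r/2$ from the true $S_i$. It is then also at operator distance at least $\epsilon\delta/2$.

When $p>n$, we have $\|G\|\le\sqrt p+\sqrt r+3\le5\sqrt p$ except with probability $e^{-9/2}<0.02$. Outside that event, $\|\Sigma_Y\|\le39$. This bound also holds when $p\le n$.

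So some fixed $(B^*,S_i)$ with $\|\Sigma_Y\|\le39$ and ${\rm rank}\,\Sigma_Y\le r$ produces these errors with probability at least $1/2$. Rescaling the construction by dividing $Y$ by $\sqrt{39}$ places this model in $\mathcal P_r$ and proves (b). ∎
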